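# The Barbero-Immirzi Field with Gauss-Bonnet and Chern-Simons Couplings: Ghost Freedom, a Horizon Bound and Stable K-Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Holst action with a dynamical Barbero-Immirzi (BI) field $\gamma$, completed by field-dependent Gauss-Bonnet and Chern-Simons terms built from the connection with torsion. Taveras and Yunes suggested that such terms could turn the BI field into a k-inflaton. We eliminate the connection from the cosmological perturbations exactly, at every wavelength and coupling strength. Gravitons can be ghost-free at all wavelengths only if the two couplings obey $2\,d\alpha=(\gamma-\gamma^{-1})\,d\beta$, a relation previously proposed on the basis of spinfoam duality. If nothing else is added to the action, the cosmology is solvable by quadratures, and scalar stability forces the particle horizon to be smaller than the Hubble radius when the couplings switch off. No choice of the couplings then solves the horizon problem. If a quadratic kinetic term is also allowed, we construct stable k-inflation without a potential, of arbitrary duration, that exits into the Taveras-Yunes solution. One example has $n_s\simeq0.970$ and $r\simeq0.031$.

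## I. Introduction

The Barbero-Immirzi (BI) parameter of loop quantum gravity multiplies a term of the Holst action [1] that does not affect the vacuum field equations. Taveras and Yunes [2] showed that, once this parameter becomes a field, it sources torsion and behaves as a massless scalar coupled to general relativity (GR); see also [3,4]. The resulting universe is stiff and does not inflate. They argued that quadratic curvature corrections would generate quartic kinetic terms through the torsion, and so k-inflation [5]. They singled out Gauss-Bonnet and Chern-Simons terms, left the existence of inflationary solutions open, and expected that the problem would have to be solved numerically.

Later work has followed two routes. The first uses nonlinear functions of the Ricci, Holst and Nieh-Yan scalars. These give an inflaton with a potential [6], or k-essence [7], and the connection is determined algebraically.

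The second route keeps the Gauss-Bonnet or Chern-Simons term, for which the connection obeys a differential equation. Homogeneous solutions with a Gauss-Bonnet coupling were found in [8,9]. A de Sitter solution with a potential and axial torsion was given recently in [10], where its perturbations were left open. Gravitational waves were studied for couplings tied to a varying cosmological constant [11] and for a pure Chern-Simons coupling [12]. The closest studies of inflationary perturbations are those of Hassan and Räsänen [13,14], who treat each coupling separately, without a Holst term, by a gradient expansion and order reduction. In the metric formulation, the Chern-Simons coupling produces a ghost at short wavelengths [15], and the potential-free Gauss-Bonnet inflation examined in [16] has a gradient instability.

In this paper we keep the Holst, Gauss-Bonnet and Chern-Simons couplings together and make no derivative expansion. In self-dual variables [17], the perturbed connection equation becomes algebraic mode by mode. This gives the exact quadratic action about any flat Friedmann-Robertson-Walker (FRW) solution on which the BI field rolls. We draw three conclusions from it.

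First, the absence of a graviton ghost at all wavelengths fixes the Chern-Simons coupling in terms of the Gauss-Bonnet coupling and the BI field. The relation has the form that Bianchi and Rincon-Ramirez [18] obtained, for constant $\gamma$, by postulating that a duality of the spinfoam vertex survives in the effective action. Here it follows from classical stability.

Second, the proposal of [2] fails if these two terms are the only additions. Stable accelerated expansion is possible. However, no stable history that joins the expanding solution of [2] can solve the horizon problem.

Third, the proposal succeeds once the action also contains an ordinary quadratic kinetic term, which is negative during inflation, as in k-inflation itself. Neither a potential nor a quartic term is put in by hand.

Our conventions are as follows. The signature is $(-,+,+,+)$, $\epsilon_{0123}=1$ and $\kappa=8\pi G$. Indices $I,J,\dots$ are Lorentz indices and $i,j,\dots$ are spatial ones. A prime denotes a derivative with respect to conformal time $\eta$, and $\mathcal H=a'/a=aH$.

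## II. Completed Holst Gravity

Let $\bar\gamma=1/\gamma$, and let $F^{IJ}$ be the curvature of an independent Lorentz connection $\omega^{IJ}$. We call *completed Holst gravity* the theory

$$
\begin{aligned}
\kappa S={}&\int\Big[\tfrac14\epsilon_{IJKL}\,e^I\wedge e^J\wedge F^{KL}+\tfrac{\bar\gamma}{2}\,e^I\wedge e^J\wedge F_{IJ}+\tfrac{\alpha}{4}\epsilon_{IJKL}F^{IJ}\wedge F^{KL}+\tfrac{\beta}{2}F^{IJ}\wedge F_{IJ}\Big]\\
&-\int d^4x\sqrt{-g}\,\Big[\tfrac{Z}{2}(\partial\bar\gamma)^2+V\Big],
\end{aligned}\tag{1}
$$

where $\alpha,\beta,Z,V$ are smooth functions of $\bar\gamma$. We call the case $Z=V=0$ the *minimal* theory.

For constant $\alpha,\beta$ and $Z=V=0$, Eq. (1) is the modified Holst gravity of [2]. There it is shown that eliminating the torsion gives GR plus a kinetic term for $\bar\gamma$ with coefficient

$$Z_{\rm ind}=\frac{3}{2(1+\bar\gamma^2)}.\tag{2}$$

For constant $\alpha,\beta$ and general $Z$, the coefficient is therefore $Z+Z_{\rm ind}$.

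Let $A^i$, $\mathcal F^i$ and $\Sigma^i$ be the self-dual parts of $\omega^{IJ}$, $F^{IJ}$ and $e^I\wedge e^J$ (Appendix A). The first line of Eq. (1) equals

$$\mathrm{Re}\int\big(\tau\,\Sigma^i\wedge\mathcal F^i+\xi\,\mathcal F^i\wedge\mathcal F^i\big),\qquad \tau=\bar\gamma+i,\qquad \xi=\beta+i\alpha .\tag{3}$$

This is only a change of notation. The tetrad is real, and the complex field $A^i$ carries the 24 real components of $\omega^{IJ}$.

## III. Torsion and Field Equations in Completed Holst Gravity

Where $d\bar\gamma$ is timelike, we choose slices of constant $\bar\gamma$ and the time gauge $e^0=an\,d\eta$. We split the tetrad and connection as $e^i+m^id\eta$ and $A^i+A_0^id\eta$, where $e^i$ and $A^i$ now denote spatial forms. Let $\mathcal B^i$ be the spatial curvature. Since $\xi$ depends only on $\eta$, the last term of Eq. (3) integrates by parts to a spatial Chern-Simons form, and

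$$
\begin{aligned}
\kappa L={}&\mathrm{Re}\Big\{-\tfrac{\tau}{2}\epsilon^{ijk}e^j\wedge e^k\wedge\big(A^{i\prime}-D_AA_0^i\big)+\tau\big(ian\,e^i-\epsilon^{ijk}m^je^k\big)\wedge\mathcal B^i\\
&\qquad-\xi'\big(A^i\wedge dA^i+\tfrac13\epsilon^{ijk}A^i\wedge A^j\wedge A^k\big)\Big\}+\Big(\frac{Z\bar\gamma'^2}{2an}-anV\Big)e^1\wedge e^2\wedge e^3 .
\end{aligned}\tag{4}
$$

The equation for $\bar\gamma$ follows from the others by diffeomorphism invariance. All gauge choices in this paper are complete for nonzero wavenumber, so imposing them in the action loses no equations [19].

The general flat FRW configuration is $e^i=a\,dx^i$, $A^i=c\,dx^i$, $n=1$, with $c(\eta)$ complex. Writing $h=\mathrm{Im}\,c$, its torsion is

$$T^i=\frac1a\Big[(\mathcal H-h)\,e^0\wedge e^i+\mathrm{Re}\,c\;\epsilon^{ijk}e^j\wedge e^k\Big].\tag{5}$$

It has both a vector and an axial part. Define

$$\Omega=\tau a^2,\qquad \mu=\frac{2\xi'}{i\Omega^2},\qquad f=\tfrac12a^2Z\bar\gamma'^2,\qquad v=-\mathrm{Im}(\Omega c^2).\tag{6}$$

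Equation (4) reduces to $\mathrm{Re}(-3\Omega c'+3in\Omega c^2-2\xi'c^3)+f/n-na^4V$. Varying $c$, $n$ and $a$ gives

$$\frac{\Omega'}{\Omega}=-2ic+i\mu\Omega c^2,\tag{7}$$

$$3v=f+a^4V,\qquad \mathrm{Re}(\Omega c')=f-v.\tag{8}$$

The perturbations will depend on three combinations,

$$\Delta=\frac1\Omega-\mu c,\qquad \sigma=-\mathrm{Im}\,\Delta,\qquad \Theta=\mathrm{Re}(\Delta c^*).\tag{9}$$

## IV. Perturbations in Completed Holst Gravity

### A. Gravitational Waves

Let $e^i=a(\delta_{ij}+E_{ij})dx^j$ and $A^i=(c\,\delta_{ij}+\chi_{ij})dx^j$. Both perturbations are symmetric, transverse and traceless, with $E$ real and $\chi$ complex. We expand them in real eigenfunctions of the curl. The eigenvalue $q=\pm k$ takes all nonzero real values, and its sign is the helicity.

For one mode, Eqs. (4) and (8) give

$$\kappa L_T=\mathrm{Re}\Big\{\Omega E\chi'+i\Omega(q-c)E\chi-\big[\tfrac i2\Omega+\xi'(q-c)\big]\chi^2\Big\}+\big(v-\tfrac f2\big)E^2 .$$

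Put $\pi=\Omega\chi$ and use Eq. (7). Then

$$\kappa L_T=\mathrm{Re}\Big\{E\pi'+iQE\pi-\tfrac i2\Delta_q\pi^2\Big\}+\big(v-\tfrac f2\big)E^2,\tag{10}$$

where $\Delta_q=\Delta+\mu q$ and $Q=q+c-\mu\Omega c^2$. The connection equation is algebraic, with solution $\pi=i(E'-iQE)/\Delta_q$. Substituting it gives $2\kappa L_T=K_qE'^2-U_qE^2$, where

$$K_q=\frac{\sigma-q\,\mathrm{Im}\,\mu}{|\Delta+\mu q|^2},\qquad U_q=\mathrm{Im}\frac{Q^2}{\Delta_q}-\Big(\mathrm{Re}\frac{Q}{\Delta_q}\Big)'+f-2v .\tag{11}$$

The numerator of $K_q$ is linear in $q$. It is positive for all $q$ exactly when $\sigma>0$ and $\mu$ is real. By Eq. (6), $\mu$ is real exactly when $\mathrm{Re}(\xi'\tau^{*2})=0$. This proves our first result.

> *On a flat FRW solution with $\bar\gamma'\neq0$, both graviton helicities are ghost-free at every wavelength if and only if $\sigma>0$ and*
> $$2\bar\gamma\,\frac{d\alpha}{d\bar\gamma}=(1-\bar\gamma^2)\,\frac{d\beta}{d\bar\gamma}.\tag{12}$$

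We call couplings that obey Eq. (12) *locked*. They are described by one real function $\lambda(\bar\gamma)$:

$$d\xi=i\tau^2d\lambda,\qquad d\alpha=(\bar\gamma^2-1)\,d\lambda,\qquad d\beta=-2\bar\gamma\,d\lambda,\qquad \mu=2\lambda'/a^4 .\tag{13}$$

In terms of $\gamma$, Eq. (12) reads $2\,d\alpha=(\gamma-\gamma^{-1})\,d\beta$. Up to orientation conventions, this is the differential form of the $\gamma$-duality relation of [18]. In particular, a Gauss-Bonnet coupling alone produces a ghost whenever $\bar\gamma\ne0$. For unlocked couplings, $K_q$ changes sign at $q=\sigma/\mathrm{Im}\,\mu$. An effective theory can avoid this ghost only if its cutoff lies below that scale.

To find the propagation speed, take $\mu$ real and write $\pi=\pi_1+i\pi_2$. Eliminate the auxiliary field $\pi_2$ from Eq. (10) and set $\Phi=E-\mu\pi_1$. We use the identities

$$\mu Q-\Delta_q=-\Omega\Delta^2,\qquad \mathrm{Im}\,Q=h+\mu v,$$

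and the fact that $E\pi_1'=\Phi\pi_1'-\mu'\pi_1^2/2$ up to a total derivative. The result is $\kappa L_T=\Phi\pi_1'-\mathcal E$, with

$$
\begin{aligned}
2\mathcal E={}&\frac1\sigma\big[\Phi\,\mathrm{Re}\,Q-\pi_1\mathrm{Re}(\Omega\Delta^2)\big]^2+\sigma c_T^2\,\pi_1^2\\
&+2\big[\mathrm{Im}\,Q+\mu(f-2v)\big]\Phi\pi_1+(f-2v)\Phi^2,
\end{aligned}\tag{14}
$$

$$c_T^2=1+\frac{\mu'+2\mu h+f\mu^2}{\sigma}.\tag{15}$$

The wavenumber enters Eq. (14) only through $\mathrm{Re}\,Q$. The determinant of this quadratic form is the squared frequency, and it equals $c_T^2q^2+O(q)$. Both helicities therefore travel at speed $c_T$ at short wavelengths, where their energy is positive if $\sigma>0$ and $c_T^2>0$.

The same calculation explains why Eq. (1) has no Nieh-Yan term $\vartheta(\bar\gamma)\,d(e^I\wedge T_I)$, the remaining invariant of this type [20]. Such a term leaves the form of $K_q$ unchanged. Apart from $q$-independent coefficients, it adds $2\vartheta'a^2qE^2$ to $2\mathcal E$. The determinant then begins with $2\vartheta'a^2\mu^2q^3/\sigma$, which is negative for one helicity unless $\mu\vartheta'=0$.

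### B. Scalar and Vector Modes

For scalar modes varying along $z$, we use rotations and spatial diffeomorphisms to set $e^i=ae^{\mathcal R}dx^i$. Appendix A gives the exact Lagrangian of this sector. Its variables are $\mathcal R$, the lapse $n=1+\nu$, a shift $m$, and two complex connection perturbations $x_1$ and $x_3$. With $\partial=\partial_z$, its quadratic part is

$$
\begin{aligned}
\kappa L_S=\mathrm{Re}\Big\{&2\Omega(2x_1+x_3)(\mathcal R'+ic\nu)+i\Omega^2\Delta\,x_1(x_1+2x_3)+2\Omega m\,\partial x_1\\
&-i\Omega^2\Delta(\partial\mathcal R)^2+2i\Omega(\nu-\mu\Omega x_1)\partial^2\mathcal R\Big\}+f\nu^2 .
\end{aligned}\tag{16}
$$

Both $m$ and $x_3$ are Lagrange multipliers. The first imposes $\Omega x_1=iY$ with $Y$ real. The second then imposes $\mathcal R'+ic\nu=\Delta Y$. For $\Theta\neq0$, this complex equation has the solution

$$Y=\frac{\mathrm{Re}\,c}{\Theta}\,\mathcal R',\qquad \nu=-\frac{\sigma}{\Theta}\,\mathcal R'.$$

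The first line of Eq. (16) becomes $3\sigma Y^2$. Integrating the term $\mathcal R'\partial^2\mathcal R$ by parts, we find

$$\kappa L_S=\mathcal K\,\mathcal R'^2-\mathcal G\,(\nabla\mathcal R)^2,\qquad c_S^2=\mathcal G/\mathcal K,\tag{17}$$

$$\mathcal K=\frac{\sigma\,[\,3(\mathrm{Re}\,c)^2+f\sigma\,]}{\Theta^2},\qquad 
\mathcal G=-\Big[\frac{a^2\sigma+\mathrm{Re}\,c\;\mathrm{Re}(\mu\Omega)}{\Theta}\Big]'-\mathrm{Im}(\Omega^2\Delta).\tag{18}$$

These formulas hold for locked and unlocked couplings, and they do not depend on the wavenumber. As a check, $\mu=0$ gives $\mathcal K=a^2(Z+Z_{\rm ind})\bar\gamma'^2/2\mathcal H^2$ and $\mathcal G=a^2\varepsilon$, where $\varepsilon=1-\mathcal H'/\mathcal H^2$. These are the GR values for the scalar found in [2].

For vector modes, the spatial tetrad perturbation can be gauged away. In Eq. (4), $A_0^i$ then forces $\chi_{ij}$ to be symmetric, and the shift forces $\Omega\chi_{ij}=iY_{ij}$ with $Y_{ij}$ real. For real $\mu$ the remaining Lagrangian is $\sigma Y_{ij}Y_{ij}/2$. The vector modes therefore vanish when $\sigma\neq0$.

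We call a solution *stable* if it is free of ghost and gradient instabilities, that is, if $\mu$ is real and $\sigma$, $c_T^2$, $\mathcal K$ and $\mathcal G$ are positive. A stable solution propagates two gravitons and one scalar.

These derivations also apply when all the couplings, including $\bar\gamma$, are functions of another rolling scalar. For $\bar\gamma=\beta=0$, the imaginary part of Eq. (7) gives $\sigma\,\mathrm{Re}\,c=0$. On the axial branch of [10], where $\mathrm{Re}\,c\ne0$, both $K_q$ and $\mathcal K$ therefore vanish, so its perturbations are degenerate.

## V. Solutions in the Minimal Theory

### A. Cosmological Solutions

Let $Z=V=0$, and introduce $u>0$ and $W>0$ by

$$\bar\gamma=\tfrac12(u-u^{-1}),\qquad W=\frac{a^2}{2u},\qquad \Omega=W(u+i)^2 .$$

By Eq. (8), $\Omega c^2$ is real. If $c\ne0$, the parity map $(\bar\gamma,\beta,c)\to(-\bar\gamma,-\beta,-c^*)$ lets us take it negative. Hence

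$$c=\frac{ic_0}{u+i}\tag{19}$$

with $c_0$ real. Since $\mathrm{Re}(\Omega c')=-Wc_0'$, the second of Eqs. (8) says that $c_0$ is constant. By continuity, $c$ then never vanishes.

Define $w=u'/c_0$ and $\ell=W'/(c_0W)$. Equation (7) becomes

$$\mu=\frac{i}{c_0W}\Big[\ell+\frac{2(w-1)}{u+i}\Big].\tag{20}$$

Where $w\ne0$, this is equivalent to

$$(u+i)\frac{dW}{du}+2W\Big(1-\frac1w\Big)=-\frac{2c_0^2}{(u+i)^3}\frac{d\xi}{du}.\tag{21}$$

The imaginary part gives $W(u)$ by one quadrature. The real part then gives $w(u)$, and $\eta=\int du/(c_0w)$. This solves the cosmology for arbitrary $\alpha$ and $\beta$.

When $\mu=0$, Eq. (20) gives

$$w=1,\qquad \ell=0,\qquad \mathcal H=\frac{c_0}{2u},\tag{22}$$

as on the stiff solution of [2].

Inserting Eqs. (19) and (20) in Eq. (18) gives (Appendix B)

$$\mathcal G=\frac1{c_0}\Big[\frac{W(1+u^2)}{2w-1}\Big]'+a^2(1+w).\tag{23}$$

For locked couplings, $\mu$ is real, so $\ell=-2u(w-1)/(1+u^2)$. It follows that

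$$[W(1+u^2)]'=c_0a^2,\qquad \mu=\frac{2(w-1)}{c_0W(1+u^2)},\qquad \sigma=\frac{2uw}{W(1+u^2)^2}.$$

Equations (15), (18) and (23) then give

$$\mathcal K=\frac{3wa^2}{(2w-1)^2},\qquad c_T^2=1+\frac{1+u^2}{u}\frac{dw}{du},\qquad c_T^2+3c_S^2=4w^2 .\tag{24}$$

Stable accelerated expansion does occur. For constant $w>2$ and $c_0<0$, we have

$$c_T=1,\qquad c_S^2=\tfrac13(4w^2-1),\qquad a^2\propto u\,(1+u^2)^{1/w-1},\qquad u=wc_0\eta .$$

This universe accelerates for infinitely many e-folds as $u$ decreases from infinity. It begins to recollapse at $u^2=w/(w-2)$.

### B. A Bound on the Horizon

We now ask for an exit. Suppose that at some time $\eta_f$ the couplings have stopped running, $\alpha'=\beta'=0$, and that $\mathcal H_f>0$. Equation (7) shows that $c\neq0$ there, and Eq. (22) gives $c_0>0$ and $w(\eta_f)=1$. We assume only that $\mathcal G\ge0$ at earlier times, wherever $w\ne1/2$. The couplings need not be locked.

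We claim that $w>1/2$ at all earlier times. If not, let $\eta_1<\eta_f$ be the last time at which $w=1/2$. Integrating Eq. (23) from $\eta>\eta_1$ to $\eta_f$ gives

$$\frac{W(1+u^2)}{2w-1}\bigg|_{\eta}\le W(1+u^2)\Big|_{\eta_f}+c_0\int_\eta^{\eta_f}a^2(1+w)\,d\eta .$$

As $\eta\to\eta_1$, the left side tends to $+\infty$ while the right side stays finite. This contradiction proves the claim.

Thus $u'>c_0/2$. Since $u>0$, the total conformal time before $\eta_f$ is at most $2u_f/c_0=1/\mathcal H_f$. If the solution is also stable, Eq. (24) gives $c_T<2w$ and $c_S<2w/\sqrt3$, and we can integrate these using $w\,d\eta=du/c_0$. We obtain our second result.

> *In the minimal theory, for any $\alpha$ and $\beta$, a solution without a scalar gradient instability that reaches an expanding state with $\alpha'=\beta'=0$ at $\eta_f$ satisfies*
> $$\mathcal H_f\,(\eta_f-\eta_i)<1\tag{25}$$
> *for every earlier time $\eta_i$. If the solution is stable, the graviton and sound horizons also obey*
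> $$\mathcal H_f\int_{\eta_i}^{\eta_f}c_T\,d\eta<1,\qquad \mathcal H_f\int_{\eta_i}^{\eta_f}c_S\,d\eta<\frac1{\sqrt3}.\tag{26}$$

Such a history cannot create correlations outside the Hubble radius, even if its perturbations are superluminal. Equation (25) does not rely on the short-wavelength ghost, so it also holds when Eq. (1) is used as an effective theory with unlocked couplings.

The constant in Eq. (25) is optimal. Equation (21) defines a coupling $\xi$ for any positive profiles $w(u)$ and $W(u)$. Take $w$ nondecreasing, slightly above $1/2$ on most of $0<u<u_f$, and equal to $1$ near $u_f$. Take $W\propto2w-1$. Then $\mathcal K$ and $\mathcal G$ are positive, and the left side of Eq. (25) comes arbitrarily close to $1$.

## VI. Effective Action and Inflation

A Lagrangian $KX+LX^2$, with $X=-(\partial\psi)^2/2$, has a de Sitter point of positive energy only if $K<0<L$ [5]. The induced coefficient (2) is positive. This suggests keeping $V=0$ and locked couplings, while allowing $Z<0$.

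For $\gamma>0$, we parametrize the background by two real functions $p$ and $B$, and use a new time $s$:

$$c=h\,(i+\gamma p),\qquad \mu=\frac{\gamma^2B}{a^2h},\qquad ds=h\,d\eta,\qquad h>0 .\tag{27}$$

Here $f=3v$ and $v=a^2h^2(1-2p-\gamma^2p^2)$. Equations (7) and (8) are exactly equivalent to

$$
\begin{aligned}
j\equiv\frac{d\ln\gamma}{ds}&=-(1+\gamma^2)\big[2p+B+\gamma^2Bp(2-p)\big],\\
\frac{d\ln a}{ds}&=1-p-\frac B2\big[(1+\gamma^2p)^2-\gamma^2(1-p)^2\big],\\
(1-p)\frac{d\ln h}{ds}&=\frac{dp}{ds}+pj-2(1-2p-\gamma^2p^2).
\end{aligned}\tag{28}
$$

Any smooth $p(s)$ and $B(s)$ with $p\neq1$ and $j<0$ define a solution on which $\bar\gamma$ increases. Its couplings are then well-defined functions of $\bar\gamma$, given by

$$Z=\frac{6\gamma^2(1-2p-\gamma^2p^2)}{j^2},\qquad \frac{d\lambda}{ds}=\frac{\gamma^2Ba^2}{2h^2}.\tag{29}$$

We choose a constant $y\ge4$ and a function $\delta$, and set

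$$p=1-\frac{1-\delta}{y},\qquad B=-\frac{2\delta}{y}.\tag{30}$$

We first evaluate everything at $\gamma=0$, and then return to finite $\gamma$.

At $\gamma=0$, Eqs. (28) give $h=y\mathcal H$ and $j=-2(y-1)/y$. Let a dot denote $d/dN$, where $N=\ln a$. The last of Eqs. (28) becomes

$$(3-\varepsilon)(1-\delta)=2y\delta+\dot\delta .\tag{31}$$

Equations (15) and (18), with the expressions in Appendix B, become

$$
\begin{aligned}
\frac{a^2\sigma}{\gamma^2}&=1+B,\\
(1+B)\,c_T^2&=1+\frac{2\delta(y-1-\varepsilon)-2\dot\delta}{y^2},\\
\frac{\mathcal K}{a^2}&=\frac{3(1+B)\big[1+5\delta^2+2\delta(y-3)\big]}{(1-3\delta)^2},\\
\frac{\mathcal G}{a^2}&=\Big(1+\varepsilon+\frac{d}{dN}\Big)\frac{1+B+pB}{1-3\delta}-1+B .
\end{aligned}\tag{32}
$$

In this limit the background connection is the Levi-Civita connection of $\bar\gamma g_{\mu\nu}$. Equations (32) agree with the Horndeski formulas [21] for that metric, which is an independent check.

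Suppose first that $\delta$ is constant. By Eq. (31), $\delta=(3-\varepsilon)/(2y+3-\varepsilon)$. The range $0\le\delta\le3/(2y+3)$ thus interpolates between stiff expansion, $\varepsilon=3$, and de Sitter space, $\varepsilon=0$. On this range $\delta\le3/11$ and $1+B\ge19/22$, so the first three quantities in Eq. (32) are positive.

For the last one, $y\ge4$ and $0<p<1$ give $B+pB\ge-\delta$ and $B\ge-\delta/2$. Using $(1-\delta)/(1-3\delta)\ge1+2\delta$, we find

$$\frac{\mathcal G}{a^2}\ge(1+\varepsilon)(1+2\delta)-1-\frac\delta2\ge\varepsilon+\frac32\delta>0 .\tag{33}$$

The whole interpolating range is therefore stable.

This range is compact, and Eqs. (31) and (32) depend continuously on $\delta$ and $\dot\delta$. Hence there is a number $b(y)>0$ such that all four quantities remain positive whenever $|\dot\delta|\le b$. Choose $0\le\varepsilon_0<1$ and $N_0>0$. Keep $\delta$ at the value corresponding to $\varepsilon_0$ for $N_0$ e-folds, and then lower it smoothly to zero with $|\dot\delta|\le b$. The duration of this transition does not depend on $N_0$.

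Now retain these same functions $p(s)$ and $B(s)$, and solve the exact Eqs. (28) from an initial value $\gamma_i>0$. By Appendix B, the quantities $j$, $\varepsilon$, $a^2\sigma/\gamma^2$, $c_T^2$, $\mathcal K/a^2$ and $\mathcal G/a^2$ are rational functions of $\gamma^2$, $p$, $B$, $dp/ds$ and $dB/ds$. The last four arguments range over a compact set independent of $N_0$, and on that set no denominator vanishes at $\gamma=0$.

For small $\gamma_i$ we have $j<0$, so $\gamma\le\gamma_i$ at all later times. Each quantity then differs from its limit by $O(\gamma_i^2)$, uniformly in time. The exact solution is thus stable for all sufficiently small $\gamma_i$, with a threshold independent of $N_0$.

Once $\delta=0$, the couplings $\alpha$ and $\beta$ are constant. The theory is GR with a massless scalar, and $Z+Z_{\rm ind}>0$ because $\mathcal K>0$. We finally multiply $Z$ by a smooth cutoff that falls from one to zero over a unit interval of $\ln\bar\gamma$. The total kinetic coefficient stays positive, since it is a convex combination of $Z+Z_{\rm ind}$ and $Z_{\rm ind}$. This proves our third result.

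> *For every $0\le\varepsilon_0<1$, every $N_0$ and every sufficiently small $\gamma_i>0$, there are smooth locked couplings and a smooth $Z$, with $V=0$, that admit the following solution. It inflates with $\varepsilon=\varepsilon_0+O(\gamma_i^2)$ for $N_0[1+O(\gamma_i^2)]$ e-folds, is stable throughout, and ends on the stiff solution of modified Holst gravity, with $Z=0$ and constant $\alpha,\beta$.*

The exit changes $\mathcal H$ by a factor that is bounded independently of $N_0$. The left side of Eq. (25) can therefore be made arbitrarily large.

During inflation the couplings are power laws, up to relative corrections of order $\gamma^2$:

$$Z=-\frac{3}{2\bar\gamma^2}\,\frac{y(y-2+2\delta)}{(y-1)^2},\qquad \frac{d\alpha}{dN}=-\frac{\delta}{y^2H^2},\qquad \bar\gamma\propto a^{2(y-1)},\qquad H\propto a^{-\varepsilon}.\tag{34}$$

The coupling $\beta$ follows from Eq. (12). The net quadratic coefficient is $Z+Z_{\rm ind}=3\gamma^2(1-2y\delta)/[2(y-1)^2]$, which is negative near de Sitter space. The scalar is nevertheless healthy, because the curvature-squared terms contribute to $\mathcal K$ through the torsion. For $y\to\infty$, Eq. (32) gives $c_S^2=\varepsilon/(12-3\varepsilon)$, the value for power-law k-inflation with $KX+LX^2$ [22]. This is the mechanism anticipated in [2].

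The spectra follow from the quadratic actions. As $\gamma\to0$ at fixed $q/h$, Eq. (11) gives $K_q\to a^2(1+B)$ and $U_q\to a^2(1+B)c_T^2q^2$ (Appendix B). Both sectors then have the standard power-law form. In the Bunch-Davies vacuum, the Hankel-function modes [21,22] give

$$n_s-1=n_T=-\frac{2\varepsilon}{1-\varepsilon},\qquad r=\frac{16\,\mathcal K}{a^2(1+B)}\Big(\frac{c_S}{c_T}\Big)^{(3-\varepsilon)/(1-\varepsilon)} .\tag{35}$$

The amplitude is set by $H$, which can be adjusted by rescaling $\alpha$ and $\beta$.

For example, $\varepsilon=0.015$ and $y=200$ give $\delta\simeq0.00741$, $\mathcal K/a^2\simeq12.30$ and $\mathcal G/a^2\simeq0.0378$. Hence

$$c_S\simeq0.055,\qquad n_s\simeq0.970,\qquad r\simeq0.031 .$$

This value of $r$ is below the BICEP/Keck limit of $0.036$ [23].

## VII. Conclusions

We have studied the Gauss-Bonnet and Chern-Simons completion of Holst gravity with a BI field, and obtained its cosmological quadratic action without approximation. Ghost freedom at all wavelengths reduces the two couplings to one function, through the $\gamma$-duality relation.

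The question raised in [2] then has a two-part answer. With these couplings alone, no stable history with an exit solves the horizon problem. With a quadratic kinetic term as well, the BI field drives stable k-inflation of any duration, exits to the original theory, and can produce a red spectrum with small $r$.

Our results have several limitations. Stability has been established at the linear level about flat FRW, and we have not classified solutions with $Z>0$. The inflationary couplings were constructed rather than derived from loop quantum gravity. They require $\gamma\ll1$, and in the numerical example $Z$ cancels $Z_{\rm ind}$ to about one part in $10^4$. The tensor speed during inflation exceeds one by $O(y^{-2})$. We have not treated reheating, the strong-coupling scale or non-Gaussianity. The last of these will be an important test, since the sound speed is small.

## Appendix A: Self-Dual Formalism and Reduction

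For an antisymmetric $X^{IJ}$, define $X^i=-\tfrac12\epsilon^{ijk}X^{jk}+iX^{0i}$. Then

$$\tfrac12X^{IJ}Y_{IJ}=\mathrm{Re}(X^iY^i),\qquad \tfrac14\epsilon_{IJKL}X^{IJ}Y^{KL}=\mathrm{Re}(iX^iY^i),$$

which gives Eq. (3). In these variables,

$$\mathcal F^i=dA^i+\tfrac12\epsilon^{ijk}A^j\wedge A^k,\qquad \Sigma^i=-\tfrac12\epsilon^{ijk}e^j\wedge e^k+ie^0\wedge e^i .$$

For the tensor and vector modes, Eq. (4) is expanded using

$$\epsilon^{ijk}\,dx^i\wedge X_{jl}dx^l\wedge Y_{km}dx^m=\big[\mathrm{tr}X\,\mathrm{tr}Y-\mathrm{tr}(XY)\big]d^3x .$$

The general gauge-fixed scalar configuration depends on $(\eta,z)$. It has $e^i=ae^{\mathcal R}dx^i$, $m^3=ae^{\mathcal R}m$, and

$$A^1=e^{\mathcal R}c_1dx+\psi\,dy,\qquad A^2=e^{\mathcal R}c_1dy-\psi\,dx,\qquad A^3=e^{\mathcal R}c_3dz+A_0d\eta .$$

The multiplier $A_0$ appears only in the term $-2\,\mathrm{Re}[\Omega e^{2\mathcal R}A_0(\partial\mathcal R+\psi)]$, so $\psi=-\partial\mathcal R$. Up to total derivatives, Eq. (4) becomes

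$$
\begin{aligned}
\kappa L={}&e^{3\mathcal R}\,\mathrm{Re}\Big\{(\Omega'+2\Omega\mathcal R')(2c_1+c_3)+in\Omega\,c_1(c_1+2c_3)-i\mu\Omega^2c_1^2c_3\\
&\qquad\qquad+2\Omega m\big[\partial c_1+(c_1-c_3)\partial\mathcal R\big]\Big\}+e^{3\mathcal R}\Big(\frac fn-na^4V\Big)\\
&+e^{\mathcal R}\,\mathrm{Re}\Big\{i\Omega(n-\mu\Omega c_3)(\partial\mathcal R)^2+2i\Omega(n-\mu\Omega c_1)\partial^2\mathcal R\Big\}.
\end{aligned}
$$

Set $c_{1,3}=c+x_{1,3}$ and $n=1+\nu$. By Eqs. (7) and (8), the terms proportional to $\mathcal Rx_{1,3}$ and $\mathcal R\nu$ vanish. The terms built only from $\mathcal R$ and $\mathcal R'$ form the total derivative $[2e^{3\mathcal R}\mathrm{Re}(\Omega c)]'$. The remaining second-order terms give Eq. (16).

## Appendix B: Other Useful Formulae

In the minimal theory, Eqs. (19) and (20) give $\Omega\Delta=2w-1+\ell(u+i)$. Therefore

$$\sigma=\frac{2u(2w-1)+\ell(1+u^2)}{W(1+u^2)^2},\qquad \Theta=-\frac{c_0(2w-1)}{W(1+u^2)^2},$$

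$$-\frac{a^2\sigma+\mathrm{Re}\,c\;\mathrm{Re}(\mu\Omega)}{\Theta}=\frac{W}{c_0}\Big[\frac{1+u^2}{2w-1}+3u^2-1\Big],$$

$$\mathrm{Im}(\Omega^2\Delta)=W\big[2u(2w-1)+\ell(3u^2-1)\big].$$

Equation (23) follows on using $[W(3u^2-1)]'=c_0W[\ell(3u^2-1)+6uw]$.

In the parametrization (27), the exact expressions are

$$\sigma=\frac{\gamma^2}{a^2}\Big[\frac1{1+\gamma^2}+B\Big],\qquad \Theta=-\frac{\gamma^2h}{a^2}\Big[\frac{1-p}{1+\gamma^2}+B(1+\gamma^2p^2)\Big],$$

$$a^2\sigma+\mathrm{Re}\,c\;\mathrm{Re}(\mu\Omega)=\gamma^2\Big[\frac1{1+\gamma^2}+B+pB\Big],$$

$$\mathrm{Im}(\Omega^2\Delta)=a^2\big[1-B(1-\gamma^2+2\gamma^2p)\big],$$

$$\frac{a^2\sigma}{\gamma^2}(c_T^2-1)=\frac{dB}{ds}+B\Big[2+2j-\frac{d\ln(a^2h)}{ds}\Big]+3\gamma^2B^2(1-2p-\gamma^2p^2).$$

With Eq. (30), the bracket in $\Theta$ equals $(1-3\delta)/y$ at $\gamma=0$.

For gravitational waves at fixed $q/h$, we have, up to terms of order $\gamma$,

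$$\mathrm{Re}\frac{Q}{\Delta_q}=\frac{a^2q}{\gamma}+a^2\Big[(p-1)h-\frac{Bq^2}{h}\Big],$$

$$\mathrm{Im}\frac{Q^2}{\Delta_q}=\frac{2a^2hq}{\gamma}+a^2\big[(1-B)q^2+(2p+B-1)h^2\big].$$

By Eqs. (28), the terms of order $q$ and $q^0$ cancel in $U_q$. What remains is $[a^2(1-B)+(a^2B/h)']\,q^2=a^2(1+B)c_T^2q^2$.
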